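\documentclass[11pt,twoside,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}[thm]{Assumption}

\newcommand{\lrang}[1]{\langle {#1} \rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sh}{\operatorname{sh}}
\allowdisplaybreaks

\title{A short proof of the hydrodynamic limit for\\
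Glauber-Kawasaki dynamics on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of van Meurs and Tsunoda: the particle density of
Glauber-Kawasaki dynamics on the Sierpi\'nski gasket converges to the solution of a
reaction--diffusion equation with a Dirichlet, Robin or Neumann boundary condition.
Instead of proving replacement lemmas, we compare the correlation functions of the particle
system with products of the solution of an ordinary differential equation. The error is
controlled by an energy estimate and a bound on the transition probabilities of one random
walk. No entropy bounds, block estimates or moving particle lemma are needed, and one
argument covers the three boundary conditions. The proof also yields local equilibrium at
each positive time, uniformly over the sites.
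\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords}: Hydrodynamic limit, correlation functions, duality,
Sierpi\'nski gasket.}
\footnotetext{\textbf{2020MSC}: 60K35, 82C22, 28A80.}}

\tableofcontents

\section{Introduction}
\label{s:intro}

Our purpose is to show that little of the geometry of a fractal is needed to derive a
reaction--diffusion equation on it from a particle system. On a lattice, the standard route
to a hydrodynamic limit is the entropy method \cite{GPV}, in which local functions of the
configuration are replaced by functions of block averages. This route uses translations, and
it uses paths along which particles are moved from one block to another. On the Sierpi\'nski
gasket there are no translations, and shortest paths are too costly.

Three works on the gasket form the background of this paper. Jara \cite{Jar} derived a
nonlinear heat equation from a zero-range process by the $H^{-1}$-method. Chen and
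Gon\c{c}alves \cite{CG} treated the symmetric exclusion process (Kawasaki dynamics) with
reservoirs at the three corners, whose strength is set by a parameter $b>0$. They obtained the
heat equation with a Dirichlet, Robin or Neumann condition for $b<\frac53$, $b=\frac53$ or
$b>\frac53$, respectively. In place of shortest paths they use the moving particle lemma of
\cite{Chen}, which rests on the octopus inequality of \cite{CLR}.

Third, van Meurs and Tsunoda \cite{vMT} added Glauber dynamics in the bulk, which makes the
limit equation nonlinear. They handle the reaction term by 1-block and 2-blocks estimates,
again through the moving particle lemma. For tightness, the energy estimate and the
replacements at the boundary, they adapt the arguments of \cite{CG}. To our knowledge, this is
the only existing proof of their result.

We give a different proof of the same result for all $b>0$ (Theorem \ref{t}). Let $u^N$ solve
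the ordinary differential equation which the mean occupation variables would satisfy if they
were independent. The proof consists of two statements:
\begin{enumerate}
  \item the correlation functions of the particle system are close to products of values of
  $u^N$ (Lemma \ref{l:fact});
  \item $u^N$ converges to the solution of the reaction--diffusion equation (Proposition
  \ref{p:conv}).
\end{enumerate}
The second statement is deterministic, and it is the only place where the value of $b$
matters. The reason for the first is a comparison of two scales. On the graph of level $N$,
correlations are created between nearby sites at a total rate of order $3^N$. By duality, they
reach a given finite set of sites only if two stirred particles started from that set visit
the pair of sites in question. The expected time spent on any one pair is $O(5^{-N})$, and
$3^N 5^{-N} \to 0$.

Martingales, path spaces, entropy and replacement lemmas do not appear, and no result of
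\cite{vMT,CG,Chen} is used. From analysis on the gasket we take only the three textbook facts
listed in Section \ref{s:calc}. In addition to the hydrodynamic limit we obtain local
equilibrium at fixed times, without any averaging in space or time.

The use of correlation functions is classical. De Masi, Ferrari and Lebowitz \cite{DFL} proved
propagation of chaos for Glauber-Kawasaki dynamics on the lattice by duality; see also
\cite{DN}. Comparing the process with a discretized equation started from the same
configuration, by means of Duhamel's formula for the stirring process, is the method of
$v$-functions \cite{DP,DPTV}. The negative correlation of stirred particles is due to Liggett
\cite[Chapter VIII]{Lig}, and the sign computation by which we recover it is known as well;
see \cite{FRS}. The iteration that closes the hierarchy is the usual one from kinetic theory
\cite{Lan}. Lemmas \ref{l:energy} and \ref{l:heat} are instances of standard estimates for
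gradient flows \cite{Bre} and for heat kernels on fractals \cite{Bar}. What we add is the
observation that on the gasket these two estimates suffice to close the hierarchy. In
particular, we need neither a pointwise gradient bound on $u^N$ nor a coupling of stirred
particles with independent ones.

The argument depends on the duality of the symmetric exclusion process, and it gives no
superexponential estimates. Hence it does not supersede the block estimates of \cite{vMT} as a
step towards large deviations.

Section \ref{s:model} describes the model and states the results. In Section \ref{s:pf} we
prove them, taking Lemma \ref{l:fact} for granted. Section \ref{s:fact} supplies the proof of
that lemma.

\section{Model and main result}
\label{s:model}

The setting is that of \cite{vMT}. We recall it in a form that covers all $b>0$ at once.

\subsection{The gasket and its graphs}
\label{s:SG}

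Let $V_0=\{a_0,a_1,a_2\}\subset\R^2$ be the corners of an equilateral triangle with unit
sides, and put $\varphi_i(x):=\frac12(x+a_i)$. The Sierpi\'nski gasket $K$ is the nonempty
compact set with $K=\bigcup_i\varphi_i(K)$. For a word $w\in\{0,1,2\}^M$, of length $|w|=M$,
let $\varphi_w:=\varphi_{w_1}\circ\dots\circ\varphi_{w_M}$. The set $K_w:=\varphi_w(K)$ is
called an $M$-cell, and the points of $\varphi_w(V_0)$ are its corners. Distinct $M$-cells meet
only in corners.

The graph $\cG_N=(V_N,E_N)$ has the corners of the $N$-cells as its sites. Two sites are
joined by an edge, written $x\sim y$, if they are distinct corners of one $N$-cell. We have
$|V_N|=\frac32(3^N+1)$, and thus
\[
  \sigma_N:=\frac{3^N}{|V_N|}\in\Big[\frac13,\frac23\Big],\qquad \sigma_N\to\frac23 .
\]
Let $V_N^0:=V_N\setminus V_0$. The uniform probability measures $m_N$ on $V_N$ converge weakly
to the self-similar measure $m$, for which $m(K_w)=3^{-|w|}$. We write $\lrang{\cdot,\cdot}_N$
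and $\|\cdot\|_N$ for the inner product and the norm of $L^2(m_N)$, and $\lrang{\cdot,\cdot}$
and $\|\cdot\|$ for those of $L^2(K):=L^2(K,m)$.

\subsection{The particle system}
\label{s:GK}

Fix $b>0$ and $\lambda_\pm:V_0\to(0,\infty)$. Let $\eta_t^N$ be the Markov process on
$\Omega_N:=\{0,1\}^{V_N}$ with generator $5^N\cL_N$, where
\begin{align*}
  5^N\cL_N\psi(\eta)
  &:=5^N\sum_{\{x,y\}\in E_N}[\psi(\eta^{xy})-\psi(\eta)]
    +\sum_{x\in V_N^0}c_x(\eta)[\psi(\eta^x)-\psi(\eta)]\\
  &\quad+\Big(\frac5b\Big)^N\sum_{a\in V_0}
    \big[\lambda_-(a)\eta(a)+\lambda_+(a)(1-\eta(a))\big][\psi(\eta^a)-\psi(\eta)].
\end{align*}
Here $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^x$ is $\eta$
with the value at $x$ flipped. The three sums are the Kawasaki, Glauber and boundary parts. We
write $\P_{\mu}$ and $\E_{\mu}$ when the initial law is $\mu$, and $\E_\zeta$ when the initial
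configuration is $\zeta$.

To describe the rates $c_x$, fix an integer $L_0\ge1$. For $x\in V_N^0$, let $\Lambda_x$ be the
set of sites within graph distance $L_0$ of $x$, and call $\sh(x):=2^N(\Lambda_x-x)$ the shape
at $x$. Shapes are subsets of a fixed bounded part of the triangular lattice. Hence they range
over a finite set $\cS$, and $|\Lambda_x|\le\ell$ for some $\ell$ which depends only on $L_0$.

\begin{assn}\label{a:cx}
There are functions $c(\cdot;\Lambda):\{0,1\}^\Lambda\to(0,\infty)$, $\Lambda\in\cS$, such that
$c_x(\eta)=c(\eta|_{\Lambda_x};\sh(x))$ for all large $N$, all $x\in V_N^0$ and all
$\eta\in\Omega_N$. Here $\Lambda_x$ is identified with $\sh(x)$.
\end{assn}

We only consider such large $N$, and denote the largest value of $c$ by $\|c\|_\infty$. Let
$n_\Lambda(N)$ be the number of sites in $V_N^0$ with shape $\Lambda$, and let $\nu_\alpha$ be
the product Bernoulli measure with density $\alpha\in[0,1]$. The reaction term is
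\begin{equation}\label{Phi}
  \Phi:=\sum_{\Lambda\in\cS}r_\Lambda\Phi_\Lambda,\qquad
  \Phi_\Lambda(\alpha):=E_{\nu_\alpha}\big[(1-2\xi(0))\,c(\xi;\Lambda)\big],\qquad
  r_\Lambda:=\lim_{N\to\infty}\frac{n_\Lambda(N)}{|V_N^0|}.
\end{equation}
The limits exist by Lemma \ref{l:shapes}. The function $\Phi$ is a polynomial on $[0,1]$; we
extend it to a Lipschitz function on $\R$.

\subsection{Energy and Laplacian on the gasket}
\label{s:calc}

For functions on $V_N$, set
\[
  \cE_N(f,F):=\Big(\frac53\Big)^N\sum_{\{x,y\}\in E_N}[f(x)-f(y)][F(x)-F(y)],
  \qquad \cE_N(f):=\cE_N(f,f).
\]
We use the following facts; see \cite[Chapters 1 and 2]{Str} or \cite[Chapter 3]{Kig}.
\begin{enumerate}[(F1)]
  \item For $f\in C(K)$, the sequence $\cE_N(f)$ is nondecreasing. Denote its limit by
  $\cE(f)$, and let $\cF:=\{f\in C(K):\cE(f)<\infty\}$. Then $\cF$ is a Hilbert space with inner
  product $\cE(f,F)+\lrang{f,F}$, and $\cF_0:=\{f\in\cF:f|_{V_0}=0\}$ is dense in $L^2(K)$.
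  \item Each $f:V_N\to\R$ has an $N$-harmonic extension in $\cF$. This extension depends
  linearly on $f$, takes values in $[\min f,\max f]$, and satisfies $\cE(f,F)=\cE_N(f,F)$ for
  all $F\in\cF$.
  \item Let $\cD(\Delta)$ be the set of $F\in\cF$ for which there is $\Delta F\in C(K)$ with
  $\cE(f,F)=-\lrang{f,\Delta F}$ for all $f\in\cF_0$. For $F\in\cD(\Delta)$ the normal
  derivatives $\partial^\perp F(a):=\lim_N(\frac53)^N\sum_{y\sim a}[F(a)-F(y)]$ exist, and
  \[
    \cE(f,F)=-\lrang{f,\Delta F}+\sum_{a\in V_0}f(a)\,\partial^\perp F(a)
    \qquad\text{for all }f\in\cF.
  \]
\end{enumerate}
We identify each function on $V_N$ with its $N$-harmonic extension. The space $\cD(\Delta)$
carries the graph norm $\|F\|_\infty+\|\Delta F\|_\infty$. Taking $0$-harmonic $f$ in (F3) shows
that $F\mapsto\partial^\perp F(a)$ is continuous in this norm.

\subsection{The reaction--diffusion equation}
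\label{s:eq}

Given $T>0$, $\rho_\circ\in L^2(K)$, $\rho_B:V_0\to\R$ and a Lipschitz function
$\Phi:\R\to\R$, consider
\begin{equation}\label{HDL}
  \partial_t\rho_t=\frac23\Delta\rho_t+\Phi(\rho_t)\quad\text{on }K\setminus V_0,\ 0<t\le T,
  \qquad \rho_0=\rho_\circ,
\end{equation}
with one of the following boundary conditions on $V_0$:
\[
  \text{(D)}\quad\rho_t=\rho_B,\qquad\qquad
  \text{(R)}\quad\partial^\perp\rho_t=-r\,(\rho_t-\rho_B).
\]
Here $r:V_0\to[0,\infty)$ is given, and $r=0$ is the Neumann condition. In case (D) we put
$\cV:=\cF_0$ and $r:=0$; in case (R) we put $\cV:=\cF$. Let $\cT:=\cD(\Delta)\cap\cV$. For
$f\in C(K)$ and $F\in\cT$, define
\[
  B(f,F):=\frac23\lrang{f,\Delta F}+\lrang{\Phi(f),F}
  -\frac23\sum_{a\in V_0}\Big(f(a)\,\partial^\perp F(a)+r(a)[f(a)-\rho_B(a)]F(a)\Big).
\]

\begin{defn}[Weak solution]\label{d:weak}
We call a measurable $\rho:[0,T]\times K\to\R$ a weak solution of \eqref{HDL} if
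\begin{enumerate}
  \item $\rho\in L^2(0,T;\cF)$,
  \item in case {\rm(D)}, $\rho_t|_{V_0}=\rho_B$ for a.e.\ $t$, and
  \item for every $t\in(0,T)$ and every $F\in C^1((0,T);\cT)\cap C([0,T];\cT)$,
  \begin{equation}\label{weak}
    \lrang{\rho_t,F_t}-\lrang{\rho_\circ,F_0}
    =\int_0^t\big(B(\rho_s,F_s)+\lrang{\rho_s,\partial_sF_s}\big)\,ds .
  \end{equation}
\end{enumerate}
\end{defn}

If $\partial_sF$ is not integrable at $s=0$, the integral is read as an improper one.
Definition \ref{d:weak} merges Definitions 2.3 and 5.1 of \cite{vMT}. In the second of these,
the factor in front of $\partial^\perp F_s(a)$ is printed as $\rho_B(a)$. We take this to be a
misprint for $\rho_s(a)$, which is what integration by parts gives under (R), and which is the
form used in \cite[Section 3.2]{CG}.

\begin{thm}\label{t:un}
For either boundary condition, two weak solutions of \eqref{HDL} with the same data coincide
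in $L^2(0,T;\cF)$.
\end{thm}

\subsection{The hydrodynamic limit}

A sequence of probability measures $\mu_N$ on $\Omega_N$ is associated with $\rho_\circ$ if,
for each $f\in C(K)$, $\lrang{f,\eta}_N$ converges to $\lrang{f,\rho_\circ}$ in
$\mu_N$-probability. For a finite set $S$ and a function $f$, we abbreviate
\[
  f[S]:=\prod_{x\in S}f(x),\qquad f[\emptyset]:=1.
\]

\begin{thm}[Hydrodynamic limit]\label{t}
Let $b,T>0$, let Assumption \ref{a:cx} hold, and let $\rho_\circ:K\to[0,1]$ be measurable. Take
$\Phi$ from \eqref{Phi} and $\rho_B:=\lambda_+/(\lambda_++\lambda_-)$. Impose
\[
  \text{\rm(D) if }b<\tfrac53,\qquad
  \text{\rm(R) with }r=\lambda_++\lambda_-\text{ \rm if }b=\tfrac53,\qquad
  \text{\rm(R) with }r=0\text{ \rm if }b>\tfrac53 .
\]
\begin{enumerate}[\rm(i)]
  \item Equation \eqref{HDL} has a unique weak solution. It has a version $\rho$ which takes
  values in $[0,1]$, is continuous on $(0,T]\times K$ and satisfies $\rho_0=\rho_\circ$.
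  \item If $(\mu_N)$ is associated with $\rho_\circ$, then for all $t\in[0,T]$, $f\in C(K)$ and
  $\e>0$,
  \[
    \lim_{N\to\infty}\P_{\mu_N}\Big(\Big|\frac1{|V_N|}\sum_{x\in V_N}f(x)\eta_t^N(x)
    -\int_Kf\rho_t\,dm\Big|>\e\Big)=0.
  \]
  \item For such $(\mu_N)$, all $t\in(0,T]$ and all $k\ge1$,
  \[
    \lim_{N\to\infty}\ \max_{S\subset V_N,\ |S|\le k}
    \big|\E_{\mu_N}\eta_t^N[S]-\rho_t[S]\big|=0.
  \]
\end{enumerate}
\end{thm}

Parts (i) and (ii) contain Theorems 2.5 and 5.3 of \cite{vMT}. Part (iii) is the local
equilibrium mentioned in the introduction.

\section{Proof of Theorem \ref{t}}
\label{s:pf}

From here on, $C$ denotes constants which may depend on $T$ and on the parameters of the
model. They do not depend on $N$, $M$, $k$, the time variables or the initial condition.

\subsection{The discrete equation and the key lemma}
\label{s:ode}

Let $g_x(\eta):=(1-2\eta(x))c_x(\eta)$ for $x\in V_N^0$, and $g_x:=0$ for $x\in V_0$. For
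$u\in[0,1]^{V_N}$, let $g_x(u)$ be the expectation of $g_x$ under the product measure with
means $u$. Then $|g_x(u)|\le\|c\|_\infty$. By Assumption \ref{a:cx}, for $x\in V_N^0$,
\begin{equation}\label{g}
  g_x(u)=\sum_{A\subset\Lambda_x}\gamma_{x,A}\,u[A]
  \qquad\text{with}\qquad\sum_{A\subset\Lambda_x}|\gamma_{x,A}|\le C.
\end{equation}
Given $u_0^N\in[0,1]^{V_N}$, let $u=u^N$ solve
\begin{multline}\label{ode}
  \partial_tu_t(x)=5^N\sum_{y\sim x}[u_t(y)-u_t(x)]+g_x(u_t)\\
  +\bone_{\{x\in V_0\}}\Big(\frac5b\Big)^N\big[\lambda_+(x)(1-u_t(x))-\lambda_-(x)u_t(x)\big],
  \qquad x\in V_N.
\end{multline}
The right-hand side is a polynomial in $u_t$. On the cube $[0,1]^{V_N}$ it is nonnegative if
$u_t(x)=0$ and nonpositive if $u_t(x)=1$. Hence the solution exists for all times and stays in
the cube.

The following lemma, proved in Section \ref{s:fact}, is the link with the particle system.

\begin{lem}[Factorization]\label{l:fact}
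Let $\zeta^N\in\Omega_N$ be arbitrary, and let $u^N$ solve \eqref{ode} with $u_0^N=\zeta^N$.
Then, for all $t\in[0,T]$ and $k\ge1$,
\[
  e_k^N(t):=\max_{S\subset V_N,\ |S|\le k}\big|\E_{\zeta^N}\eta_t^N[S]-u_t^N[S]\big|\to0
  \qquad\text{as }N\to\infty.
\]
\end{lem}

\subsection{Preparation: three estimates}

The first estimate is the familiar H\"older continuity of functions of finite energy.

\begin{lem}\label{l:osc}
Let $M\ge0$. If $f\in\cF$ and $x,y$ lie in the same $M$-cell, then
\begin{equation}\label{osc}
  |f(x)-f(y)|\le C\Big(\frac35\Big)^{M/2}\cE(f)^{1/2}.
\end{equation}
In particular, sets of bounded energy are equicontinuous. Moreover, for every $f:V_N\to\R$,
\begin{equation}\label{sup}
  \|f\|_\infty\le3^M\int_K|f|\,dm_N+C\Big(\frac35\Big)^{M/2}\cE_N(f)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
By (F1), $f$ changes by at most $(\frac35)^{j/2}\cE(f)^{1/2}$ along an edge of $\cG_j$. Let
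$|w|=M$. For $j>M$, each point of $K_w\cap V_j$ is equal or adjacent in $\cG_j$ to a point of
$K_w\cap V_{j-1}$. The three points of $K_w\cap V_M$ are adjacent in $\cG_M$. Summing over
$j\ge M$ and using the continuity of $f$ gives \eqref{osc}. Equicontinuity follows because
sufficiently close points lie in equal or intersecting $M$-cells.

If $M\le N$, then $m_N(K_w)=|V_{N-M}|/|V_N|\ge3^{-M}$. Averaging \eqref{osc} over
$y\in K_w\cap V_N$ and using (F2) gives \eqref{sup}. If $M>N$, then $|V_N|\le3^M$, and the first
term in \eqref{sup} suffices.
\end{proof}

The second estimate concerns \eqref{ode}. Put $\kappa_N:=(\frac5{3b})^N(\lambda_++\lambda_-)$
and $g(u):=(g_x(u))_{x\in V_N}$. Summation by parts gives, for all $F:V_N\to\R$,
\begin{equation}\label{ode:weak}
  \lrang{\partial_tu_t,F}_N
  =-\sigma_N\Big(\cE_N(u_t,F)+\sum_{a\in V_0}\kappa_N(a)[u_t(a)-\rho_B(a)]F(a)\Big)
  +\lrang{g(u_t),F}_N .
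\end{equation}
The term in parentheses is half of the derivative at $u_t$, in the direction $F$, of
\[
  Q_N(u):=\cE_N(u)+\sum_{a\in V_0}\kappa_N(a)[u(a)-\rho_B(a)]^2 .
\]

\begin{lem}[Energy estimate]\label{l:energy}
For every $u_0\in[0,1]^{V_N}$, the solution of \eqref{ode} satisfies
\[
  \int_0^TQ_N(u_t)\,dt+\sup_{0<t\le T}t\,Q_N(u_t)+\int_0^Tt\,\|\partial_tu_t\|_N^2\,dt\le C.
\]
\end{lem}

\begin{proof}
Let $h$ be the $0$-harmonic extension of $\rho_B$, so that $0\le h\le1$. Take $F=u_t-h$ in
\eqref{ode:weak}. Since $2\cE_N(u_t,u_t-h)\ge\cE_N(u_t)-\cE(h)$, we get
\[
  \frac d{dt}\|u_t-h\|_N^2+\sigma_NQ_N(u_t)\le\sigma_N\cE(h)+2\|c\|_\infty .
\]
Integration bounds the first term of the claim. Next, take $F=\partial_tu_t$. Since
$2\lrang{g(u_t),F}_N\le\|c\|_\infty^2+\|F\|_N^2$, we get
\[
  \|\partial_tu_t\|_N^2+\sigma_N\frac d{dt}Q_N(u_t)\le\|c\|_\infty^2 .
\]
Multiplying by $t$ and integrating by parts yields
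\[
  \int_0^ts\,\|\partial_su_s\|_N^2\,ds+\sigma_Nt\,Q_N(u_t)
  \le\frac{T^2}2\|c\|_\infty^2+\sigma_N\int_0^TQ_N(u_s)\,ds\le C. \qedhere
\]
\end{proof}

The third estimate shows that each shape is spread evenly over $K$. Let $m_N^\Lambda$ be the
restriction of $m_N$ to $\{x\in V_N^0:\sh(x)=\Lambda\}$.

\begin{lem}\label{l:shapes}
For each $\Lambda\in\cS$, the limit $r_\Lambda$ in \eqref{Phi} exists, and
$m_N^\Lambda\weakto r_\Lambda m$.
\end{lem}

\begin{proof}
Let $|w|=M<N$. A path can leave $K_w$ only through a corner. Hence, if $y\in V_{N-M}$ is at
graph distance more than $L_0$ from $V_0$, the shape of $\varphi_w(y)$ in $\cG_N$ equals that
of $y$ in $\cG_{N-M}$. The number of other sites $y$ is bounded. Thus $K_w$ contains
$n_\Lambda(N-M)+O(1)$ sites of shape $\Lambda$. For $M=1$ this gives
$n_\Lambda(N)=3n_\Lambda(N-1)+O(1)$, so $3^{-N}n_\Lambda(N)$ converges. For any fixed $M$ it
then gives $m_N^\Lambda(K_w)\to3^{-M}r_\Lambda=r_\Lambda m(K_w)$. The $M$-cells have diameter
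$2^{-M}$ and overlap in finitely many points, so weak convergence follows.
\end{proof}

\subsection{Limits of $u^N$ are weak solutions}

\begin{prop}\label{p:conv}
In the setting of Theorem \ref{t}, let $u_0^N\in[0,1]^{V_N}$ satisfy
$u_0^Nm_N\weakto\rho_\circ m$. Then $u^N$ converges, uniformly on $[\tau,T]\times K$ for each
$\tau>0$, to a weak solution of \eqref{HDL}.
\end{prop}

\begin{proof}
\textbf{Step 1}: Compactness. Let $0<\tau\le s\le t\le T$. By Lemma \ref{l:energy} and (F2),
\[
  \cE(u_t^N)\le\frac C\tau,\qquad\|u_t^N-u_s^N\|_N^2\le\frac C\tau(t-s).
\]
The first bound gives equicontinuity in space. Both bounds and \eqref{sup} give
\[
  \|u_t^N-u_s^N\|_\infty\le\frac C{\sqrt\tau}\Big(3^M\sqrt{t-s}+\Big(\frac35\Big)^{M/2}\Big)
  \qquad\text{for all }M\ge0,
\]
and thus equicontinuity in time. By the Arzel\`a--Ascoli theorem, each subsequence has a further
subsequence which converges locally uniformly on $(0,T]\times K$ to a continuous function
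$\rho$ with values in $[0,1]$. Set $\rho_0:=\rho_\circ$. We show that $\rho$ is a weak solution.
By Theorem \ref{t:un} and continuity, all such limits then agree, and the whole sequence
converges.
\medskip

\noindent\textbf{Step 2}: Conditions 1 and 2 of Definition \ref{d:weak}. For $M\le N$ we have
$\int_0^T\cE_M(u_t^N)\,dt\le C$. Letting $N\to\infty$ and then $M\to\infty$ gives
$\rho\in L^2(0,T;\cF)$. If $b<\frac53$, then $\kappa_N\to\infty$, and $Q_N(u_t^N)\le C/t$ forces
$\rho_t|_{V_0}=\rho_B$ for all $t>0$.
\medskip

\noindent\textbf{Step 3}: Condition 3. First, let $F\in\cT$ be independent of time. We pass to
the limit in the right-hand side of \eqref{ode:weak} at a time $s>0$. By (F2) and (F3),
\[
  \cE_N(u_s^N,F)=-\lrang{u_s^N,\Delta F}+\sum_{a\in V_0}u_s^N(a)\,\partial^\perp F(a),
\]
which converges to the same expression with $\rho_s$ in place of $u_s^N$. Next,
$\kappa_NF\to rF$ on $V_0$ in each regime: $F|_{V_0}=0$ if $b<\frac53$, $\kappa_N=r$ if
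$b=\frac53$, and $\kappa_N\to0$ if $b>\frac53$. Finally, $u_s^N$ converges uniformly to the
continuous function $\rho_s$, and $\Lambda_x$ has diameter at most $2L_02^{-N}$. Hence
\eqref{g} gives $g_x(u_s^N)-\Phi_{\sh(x)}(\rho_s(x))\to0$ uniformly in $x\in V_N^0$. By Lemma
\ref{l:shapes},
\[
  \lrang{g(u_s^N),F}_N=\sum_{\Lambda\in\cS}\int_K\Phi_\Lambda(\rho_s)F\,dm_N^\Lambda+o(1)
  \to\lrang{\Phi(\rho_s),F}.
\]
Thus the right-hand side of \eqref{ode:weak} converges to $B(\rho_s,F)$. The same formulas show
that it is bounded uniformly in $N$ and $s$. By dominated convergence,
\begin{equation}\label{weak:0}
  \lrang{\rho_t,F}-\lrang{\rho_\circ,F}=\int_0^tB(\rho_s,F)\,ds\qquad\text{for all }t\in[0,T].
\end{equation}

Now let $F$ be as in Definition \ref{d:weak}. Since $s\mapsto\rho_s\in C(K)$ is continuous on
$(0,T]$, \eqref{weak:0} and the product rule show that $s\mapsto\lrang{\rho_s,F_s}$ has the
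continuous derivative $B(\rho_s,F_s)+\lrang{\rho_s,\partial_sF_s}$ on $(0,T)$. Moreover,
\eqref{weak:0} applied to $F_0$ shows that $\lrang{\rho_s,F_s}\to\lrang{\rho_\circ,F_0}$ as
$s\downarrow0$. This gives \eqref{weak}.
\end{proof}

\subsection{Completion of the proof}

\noindent\textbf{Part (i).} Let $u_0^N(x)$ be the $m$-average of $\rho_\circ$ over the union of
the $N$-cells containing $x$. Each site of $V_N^0$ lies in two $N$-cells, each cell has three
corners, and $\frac32\sigma_N\to1$. Hence $u_0^Nm_N\weakto\rho_\circ m$. Proposition
\ref{p:conv} gives the solution $\rho$, and Theorem \ref{t:un} gives its uniqueness.
\medskip

\noindent\textbf{Part (iii).} Fix $t>0$ and $k$, and set
$H_N(\zeta):=\max_{|S|\le k}|\E_\zeta\eta_t^N[S]-\rho_t[S]|\le1$. If
$\zeta^Nm_N\weakto\rho_\circ m$ and $u_0^N=\zeta^N$, then Lemma \ref{l:fact} and Proposition
\ref{p:conv} give
\begin{equation}\label{H}
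  H_N(\zeta^N)\le e_k^N(t)+k\|u_t^N-\rho_t\|_\infty\to0 .
\end{equation}
Take a sequence $(f_j)$ dense in the unit ball of $C(K)$, and put
$d_N(\zeta):=\sum_{j\ge1}2^{-j}|\lrang{f_j,\zeta}_N-\lrang{f_j,\rho_\circ}|$. By assumption,
$d_N\to0$ in $\mu_N$-probability. Hence there are $\e_N\to0$ such that $G_N:=\{d_N\le\e_N\}$
satisfies $\mu_N(G_N)\to1$. Let $\zeta^N$ maximize $H_N$ over $G_N$. Then
$\zeta^Nm_N\weakto\rho_\circ m$, and the maximum in (iii) is at most
$H_N(\zeta^N)+1-\mu_N(G_N)$. This tends to $0$ by \eqref{H}.
\medskip

\noindent\textbf{Part (ii).} For $t=0$ this is the assumption on $\mu_N$. For $t>0$, expanding
the product and using (iii) with $k=2$ gives
\[
  \max_{x\ne y}\big|\E_{\mu_N}\big[(\eta_t^N(x)-\rho_t(x))(\eta_t^N(y)-\rho_t(y))\big]\big|\to0 .
\]
Therefore $\E_{\mu_N}[\lrang{f,\eta_t^N-\rho_t}_N^2]\le\|f\|_\infty^2(|V_N|^{-1}+o(1))\to0$.
Since $f\rho_t$ is continuous, $\lrang{f,\rho_t}_N\to\lrang{f,\rho_t}$, and (ii) follows.
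\qed

\subsection{Proof of Theorem \ref{t:un}}

Consider the nonnegative form
$\mathfrak a(f,F):=\cE(f,F)+\sum_{a\in V_0}r(a)f(a)F(a)$ on $\cV$. By (F1) and \eqref{osc}, it
is closed and densely defined in $L^2(K)$, and $\cV$ embeds compactly in $L^2(K)$. Hence
$L^2(K)$ has an orthonormal basis of functions $\phi_j\in\cV$ with
$\mathfrak a(f,\phi_j)=\alpha_j\lrang{f,\phi_j}$ for all $f\in\cV$, where $\alpha_j\ge0$. Since
$\phi_j$ is continuous, taking $f\in\cF_0$ shows that $\phi_j\in\cT$.

Let $\rho$ and $\tilde\rho$ be weak solutions, and put $z:=\rho-\tilde\rho$ and
$Z:=\Phi(\rho)-\Phi(\tilde\rho)$. For a.e.\ $s$ we have $z_s\in\cV$, and then (F3) gives
\[
  B(\rho_s,\phi_j)-B(\tilde\rho_s,\phi_j)
  =-\frac23\mathfrak a(z_s,\phi_j)+\lrang{Z_s,\phi_j}
  =-\frac23\alpha_j\lrang{z_s,\phi_j}+\lrang{Z_s,\phi_j}.
\]
Thus \eqref{weak} with $F=\phi_j$ is a linear equation for $\lrang{z_t,\phi_j}$, with solution
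\[
  \lrang{z_t,\phi_j}=\int_0^te^{-\frac23\alpha_j(t-s)}\lrang{Z_s,\phi_j}\,ds .
\]
Let $L_\Phi$ be the Lipschitz constant of $\Phi$. The Cauchy--Schwarz inequality and Parseval's
identity give
\[
  \|z_t\|^2\le T\int_0^t\|Z_s\|^2\,ds\le TL_\Phi^2\int_0^t\|z_s\|^2\,ds\qquad\text{for a.e.\ }t.
\]
By Gronwall's lemma, $z=0$. \qed

\section{Factorization of the correlation functions}
\label{s:fact}

It remains to prove Lemma \ref{l:fact}. We write $\eta_t$, $u_t$ and $\E$ for $\eta_t^N$,
$u_t^N$ and $\E_{\zeta^N}$, and study
\[
  v_t(S):=\E\,\eta_t[S]-u_t[S],\qquad S\subset V_N.
\]
Note that $|v_t|\le1$, $v_0=0$ and $v_t(\emptyset)=0$.

\subsection{First preparation: one random walk}

Let $p_t(x,y)$ be the transition probability of the walk on $\cG_N$ which jumps along each edge
at rate $5^N$. Put $\bar p_t:=\max_{x,y}p_t(x,y)$ and $\theta:=\frac{\log3}{\log5}>\frac12$.

\begin{lem}\label{l:heat}
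For $0<t\le T$ we have $\bar p_t\le C3^{-N}t^{-\theta}$. Moreover,
$\int_0^T\bar p_t^{\,2}\,dt\le C5^{-N}$.
\end{lem}

\begin{proof}
Choose $x$ such that $f:=3^Np_t(x,\cdot)$ satisfies $\|f\|_\infty=3^N\bar p_t$. Note that
$\int f\,dm_N=\sigma_N\le1$. The generator of the walk is symmetric. Let $-\beta_j\le0$ be its
eigenvalues, with eigenvectors $\chi_j$ that are orthonormal for the counting measure. Since
$\beta e^{-\beta t}\le1/t$,
\[
  \cE_N(f)=3^N\sum_j\beta_je^{-2\beta_jt}\chi_j(x)^2\le\frac{3^Np_t(x,x)}t
  \le\frac{\|f\|_\infty}t .
\]
Apply \eqref{sup} with the smallest $M\ge0$ for which $5^{-M}\le t$. This gives
$\|f\|_\infty\le3^M+C(3^M\|f\|_\infty)^{1/2}$, and hence
$\|f\|_\infty\le C3^M\le Ct^{-\theta}$. The second claim follows from
$\bar p_t\le\min\{1,C(5^Nt)^{-\theta}\}$ and $2\theta>1$.
\end{proof}

\subsection{Second preparation: the dual process}

Let $S^{xy}$ be the image of $S$ under the transposition of $x$ and $y$. Let $S_t$ be the Markov
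chain on the subsets of $V_N$ with generator
\begin{align*}
  \cA\psi(S)&:=5^N\sum_{\{x,y\}\in E_N}[\psi(S^{xy})-\psi(S)]\\
  &\quad+\Big(\frac5b\Big)^N\sum_{a\in S\cap V_0}
  \Big(\lambda_+(a)[\psi(S\setminus\{a\})-\psi(S)]+\lambda_-(a)[\psi(\emptyset)-\psi(S)]\Big).
\end{align*}
We write $\mathbf P_S$ and $\mathbf E_S$ when $S_0=S$. The points of $S_t$ are stirred, and are
removed when the reservoirs act. In particular, $|S_t|$ never increases.

\begin{lem}\label{l:duhamel}
For all $S\subset V_N$ and $t\ge0$,
\begin{equation}\label{duhamel}
  v_t(S)=\int_0^t\mathbf E_S\big[D_s(S_{t-s})-R_s(S_{t-s})\big]\,ds,
\end{equation}
where
\begin{align*}
  D_s(S)&:=\sum_{x\in S\cap V_N^0}
  \Big(\E\big[g_x(\eta_s)\,\eta_s[S\setminus\{x\}]\big]-g_x(u_s)\,u_s[S\setminus\{x\}]\Big),\\
  R_s(S)&:=5^N\sum_{\{x,y\}\in E_N,\ \{x,y\}\subset S}
  [u_s(x)-u_s(y)]^2\,u_s[S\setminus\{x,y\}]\ \ge0 .
\end{align*}
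\end{lem}

\begin{proof}
For $u\in[0,1]^{V_N}$, let
\begin{align*}
  J(u,S)&:=5^N\sum_{\{x,y\}\in E_N}\big(u[S^{xy}]-u[S]\big)
  +\sum_{x\in S\cap V_N^0}g_x(u)\,u[S\setminus\{x\}]\\
  &\quad+\Big(\frac5b\Big)^N\sum_{a\in S\cap V_0}
  \Big(\lambda_+(a)\,u[S\setminus\{a\}]-(\lambda_+(a)+\lambda_-(a))\,u[S]\Big).
\end{align*}
Applying $5^N\cL_N$ to the function $\eta\mapsto\eta[S]$ gives $J(\eta,S)$. Hence
$\partial_t\E\,\eta_t[S]=\E\,J(\eta_t,S)$.

On the other hand, insert \eqref{ode} in
$\partial_tu_t[S]=\sum_{x\in S}u_t[S\setminus\{x\}]\,\partial_tu_t(x)$. The Glauber terms, the
boundary terms and the edges with exactly one end in $S$ give the corresponding terms of
$J(u_t,S)$. An edge $\{x,y\}\subset S$ contributes nothing to $J(u_t,S)$, whereas it contributes
\[
  5^Nu_t[S\setminus\{x,y\}]\Big(u_t(y)[u_t(y)-u_t(x)]+u_t(x)[u_t(x)-u_t(y)]\Big)
\]
to $\partial_tu_t[S]$. Therefore $\partial_tu_t[S]=J(u_t,S)+R_t(S)$.

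Subtracting the two equations and using $v_t(\emptyset)=0$, we obtain
$\partial_tv_t=\cA v_t+D_t-R_t$. Since $v_0=0$, Duhamel's formula gives \eqref{duhamel}.
\end{proof}

The sign of $R$ yields the one estimate on the dual process that we need.

\begin{lem}\label{l:pair}
If $|S|\le k$ and $x\ne y$, then $\mathbf P_S(x,y\in S_t)\le k^2\bar p_t^{\,2}$.
\end{lem}

\begin{proof}
Let $\hat S_t$ start from $S$ and follow the same transpositions as $S_t$, without removals.
Then $S_t\subset\hat S_t$. The indicator function of $\hat S_t$ is the particle system with
$c=0$ and $\lambda_\pm=0$, started from $\bone_S$. Lemma \ref{l:duhamel} is an algebraic identity
and holds for this system too. There $D=0$, so $v_t\le0$. Moreover, the solution of \eqref{ode}
is then $\hat u_t(x)=\sum_{x'\in S}p_t(x',x)\le k\bar p_t$. Hence
$\mathbf P_S(x,y\in\hat S_t)\le\hat u_t(x)\hat u_t(y)\le k^2\bar p_t^{\,2}$.
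\end{proof}

\subsection{Proof of Lemma \ref{l:fact}}

\noindent\textbf{Step 1}: A hierarchy of inequalities. There is a constant $C_0>0$ such that, for
all $k\ge1$ and $t\in[0,T]$,
\begin{equation}\label{hier}
  e_k^N(t)\le C_0k\int_0^te_{k+\ell}^N(s)\,ds+Ck^2I_N(t),\qquad
  I_N(t):=3^N\int_0^t\bar p_{t-s}^{\,2}\big(1+Q_N(u_s)\big)\,ds .
\end{equation}

To see this, let $|S|\le k$ and consider the term of $D_s(S)$ indexed by $x$. If
$\Lambda_x\cap S=\{x\}$, then each $A\subset\Lambda_x$ is disjoint from $S\setminus\{x\}$. By
\eqref{g}, the term equals
\[
  \sum_{A\subset\Lambda_x}\gamma_{x,A}\,v_s\big(A\cup(S\setminus\{x\})\big),
\]
which is at most $C_0e_{k+\ell}^N(s)$ in absolute value. Otherwise $\Lambda_x$ contains a point
$y\ne x$ of $S$, and we bound the term by $2\|c\|_\infty$. Consequently,
\[
  |D_s(S)|+R_s(S)\le C_0k\,e_{k+\ell}^N(s)+\sum_{x\ne y}q_s(x,y)\bone_{\{x,y\in S\}},
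\]
where
\[
  q_s(x,y):=5^N[u_s(x)-u_s(y)]^2\bone_{\{x\sim y\}}
  +2\|c\|_\infty\bone_{\{x\in V_N^0,\ y\in\Lambda_x\}} .
\]
The total mass of $q_s$ satisfies
\[
  \sum_{x\ne y}q_s(x,y)\le2\cdot3^N\cE_N(u_s)+2\ell\|c\|_\infty|V_N|
  \le C3^N\big(1+Q_N(u_s)\big).
\]
Since $|S_{t-s}|\le k$, we may use these bounds in \eqref{duhamel}. Lemma \ref{l:pair} then gives
\eqref{hier}.
\medskip

\noindent\textbf{Step 2}: The error term vanishes. Let $t>0$, and split the integral in $I_N(t)$
at $t/2$. On $[0,t/2]$ we use $\bar p_{t-s}^{\,2}\le C9^{-N}t^{-2\theta}$ and
$\int_0^TQ_N(u_s)\,ds\le C$. On $[t/2,t]$ we use $1+Q_N(u_s)\le C/t$ and
$\int_0^T\bar p_s^{\,2}\,ds\le C5^{-N}$. These four bounds are in Lemmas \ref{l:energy} and
\ref{l:heat}, and they give
\[
  I_N(t)\le\frac C{3^Nt^{2\theta}}+\frac Ct\Big(\frac35\Big)^N\to0 .
\]

\noindent\textbf{Step 3}: Iteration. Let $e_k(t):=\limsup_{N\to\infty}e_k^N(t)\in[0,1]$. Since
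$e_k^N\le1$, Steps 1 and 2 and Fatou's lemma give
\[
  e_k(t)\le C_0k\int_0^te_{k+\ell}(s)\,ds\qquad\text{for all }k\ge1,\ t\in[0,T].
\]
Suppose that all $e_k$ vanish on $[0,t_0]$, as they do for $t_0=0$. Put $\tau:=1/(4C_0\ell)$.
For $t_0\le t\le\min\{t_0+\tau,T\}$, applying the inequality $j$ times yields
\[
  e_k(t)\le\frac{(C_0\tau)^j}{j!}\prod_{i=0}^{j-1}(k+i\ell)
  \le(C_0\ell\tau)^j\binom{k+j-1}{j}\le4^{-j}\,2^{k+j}=2^{k-j}.
\]
Letting $j\to\infty$, we find that all $e_k$ vanish up to time $\min\{t_0+\tau,T\}$. As $\tau$
depends on neither $k$ nor $t_0$, finitely many repetitions cover $[0,T]$. This proves Lemma
\ref{l:fact}, and with it Theorem \ref{t}. \qed

\end{document}
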